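\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{\bf A reduction theorem for multiple wave solutions of the potential-YTSF equation and its application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is proved that every solution of the $3+1$ dimensional potential-Yu-Toda-Sasa-Fukuyama equation which is a rational function of finitely many exponentials satisfies $u_z=\alpha u_x$ or $u_y=\beta u_x$, with a constant $\alpha$ or $\beta$. The number of waves, the degree of the rational function and the complex wave numbers are arbitrary, and resonant and singular solutions are included. Hence the multiple exp-function method cannot produce the 2-wave and 3-wave solutions with unrelated wave numbers that Ma, Huang and Zhang asked for. As an application, a necessary and sufficient condition for the existence of an $N$-wave solution is obtained for every $N$. Waves with unrelated wave numbers are constructed instead as convergent, non-rational series.
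\end{abstract}

\section{Introduction}

Many explicit solutions of nonlinear wave equations are rational functions of exponentials. Multi-solitons, resonant solitons and breathers are of this kind. They can be computed by Hirota's method \cite{Hirota}, the exp-function method \cite{HeWu}, homogenization of degree \cite{HG}, and the multiple exp-function method of Ma, Huang and Zhang \cite{MHZ}.

However, such a computation tests one ansatz at a time. In $3+1$ dimensions it often succeeds only under relations among the wave numbers, and it does not tell whether these relations come from the equation or from the ansatz. We settle this question for the potential-Yu-Toda-Sasa-Fukuyama (potential-YTSF) equation
\begin{equation}
-4u_{xt}+u_{xxxz}+4u_xu_{xz}+2u_{xx}u_z+3u_{yy}=0. \label{eq}
\end{equation}

Two reductions of \eqref{eq} are evident. If $u_z=\alpha u_x$, then $u=v(x+\alpha z,y,t)$, where
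\begin{equation}
-4v_{xt}+\alpha(v_{xxxx}+6v_xv_{xx})+3v_{yy}=0. \label{KP}
\end{equation}
This is the potential KP equation for $\alpha\ne0$ and a linear wave equation for $\alpha=0$. If $u_y=\beta u_x$, then $u=v(x+\beta y+\frac34\beta^2t,z,t)$, where $v$ solves the potential Calogero-Bogoyavlenskii-Schiff (CBS) equation
\begin{equation}
-4v_{xt}+v_{xxxz}+4v_xv_{xz}+2v_{xx}v_z=0. \label{CBS}
\end{equation}
The $N$-soliton solutions of these two equations are known \cite{Satsuma,YTSF}.

Denote the wave numbers in $x,y,z$ by $k_i,l_i,m_i$. Yu, Toda, Sasa and Fukuyama \cite{YTSF} introduced \eqref{eq}, observed that it fails the Painlev\'e test, and obtained Hirota's 2-soliton solution under the condition $m_i=\alpha k_i$. Wazwaz \cite{Wazwaz} gave soliton solutions with $k_i=l_i=m_i$. Ma, Huang and Zhang \cite{MHZ} found 2-wave and 3-wave solutions with $l_i=k_i$ or with $m_i=k_i$, and reported that their ansatz is inconsistent for general wave numbers. They guessed that higher-wave solutions exist, and they asked for 2-waves and 3-waves with no relation among $k_i,l_i,m_i$. Further particular families include variable separated solutions \cite{Yan}, breathers \cite{PuPan}, cross-kink waves \cite{Manafian}, resonant multi-solitons \cite{Kuo} and lumps \cite{Chen}. To our knowledge, all earlier restrictions on the wave numbers concern a prescribed form of solution.

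We will prove, with no ansatz, that \emph{every solution of \eqref{eq} which is rational in exponentials comes from \eqref{KP} or \eqref{CBS}}. The proof starts from the singular manifold expansion of Weiss, Tabor and Carnevale \cite{WTC}. Laurent series have been used to obtain complete lists of meromorphic travelling waves, notably by Eremenko \cite{Eremenko}, and the relations between poles that we use are of the kind found by Airault, McKean and Moser \cite{AMM}. Here the Laurent series contain arbitrary functions, and so they do not determine the solution. The main work is to show that each pole surface is a cylinder, and that all these cylinders have a common direction.

Section \ref{sec2} proves the reduction theorem in five steps. Section \ref{sec3} applies it to $N$-wave solutions. The last section discusses the scope of the result.

\section{A reduction theorem}\label{sec2}

Let
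\begin{equation}
\eta_i=c_ie^{\xi_i},\quad \xi_i=k_ix+l_iy+m_iz-\omega_it,\quad 1\le i\le N,
\end{equation}
where $k_i,l_i,m_i,\omega_i$ and $c_i\neq0$ are complex constants.

\begin{theorem}\label{main}
If $R$ is a rational function and $u=R(\eta_1,\dots,\eta_N)$ solves \eqref{eq}, then $u_z=\alpha u_x$ for some $\alpha\in\C$, or $u_y=\beta u_x$ for some $\beta\in\C$.
\end{theorem}

In other words, $u$ is annihilated by one of the vector fields
\[
Z_\alpha=\partial_z-\alpha\partial_x,\qquad Y_\beta=\partial_y-\beta\partial_x,
\]
which we call the \emph{reducing fields}. For a function $f$, the notation $f\ne0$ means that $f$ does not vanish identically. A generic point is a point outside a suitable proper analytic subset.

\medskip
{\bf Step 1 - Preparing the Wave Variables:}

We may assume that \eqref{eq} holds identically in $\eta_1,\dots,\eta_N$, that is, for all $c_i$. If it does not, we rewrite $u$ through the exponentials of a basis of the additive group generated by the $\xi_i$; these exponentials are algebraically independent. We will prove the conclusion identically in the $\eta_i$ as well.

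Thus $u$ lies in the field $K=\C(\eta_1,\dots,\eta_N)$. We regard its elements as meromorphic functions of $(x,y,z,s)$, where $s=(t,c_1,\dots,c_N)$. Since $(x,y,z,t,\eta)$ are also global coordinates, an irreducible Laurent polynomial $\rho(\eta)$ defines a reduced irreducible hypersurface $\rho=0$ in this space.

For $\gamma\in\Z^N$ put $k_\gamma=\sum\gamma_ik_i$, and define $l_\gamma,m_\gamma,\omega_\gamma$ likewise. The kernel of $\gamma\mapsto k_\gamma$ is a direct summand of $\Z^N$. After an invertible monomial change of variables, we may therefore assume in this section that
\begin{equation}
k_1,\dots,k_n\ \text{are linearly independent over }\mathbb{Q},\qquad k_{n+1}=\dots=k_N=0. \label{indep}
\end{equation}
Put $K_0=\C(\eta_{n+1},\dots,\eta_N)$. Its elements do not depend on $x$.

Let $X$ be a constant linear combination of $\partial_x,\partial_y,\partial_z$. We call a nonzero $f\in K$ \emph{$X$-invariant} if $Xf=\kappa f$ with $\kappa\in\C$.

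\begin{lemma}\label{basic}
{\rm(a)} If $f\in K$ and $X^2f=0$, then $Xf=0$.

{\rm(b)} An irreducible Laurent polynomial $\rho$ is $X$-invariant if and only if $X$ is tangent to a nonempty open piece of $\rho=0$.

{\rm(c)} If $f\in K$, $f\neq0$ and $Xf=\kappa f$ with $\kappa\in\C$, then $\kappa$ is the eigenvalue of a monomial in the variables occurring in $f$. All irreducible factors of $f$, in the numerator or the denominator, are $X$-invariant.
\end{lemma}

\begin{proof}
Expand $f$ as an iterated Laurent series. Since $X$ acts diagonally on monomials, (a) and the first part of (c) follow. Tangency in (b) means that $\rho$ divides $X\rho$. Every monomial of $X\rho$ occurs in $\rho$, so comparing the highest and lowest degrees in each variable shows that the quotient is constant. Finally, if $f$ has order $r\ne0$ along $\rho$ and $\rho\nmid X\rho$, then $Xf$ has order $r-1$, and so $Xf\neq\kappa f$.
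\end{proof}

We will use Puiseux's theorem with parameters. Suppose that a monic polynomial has meromorphic coefficients, and that off a smooth hypersurface $\sigma=0$ its coefficients are holomorphic and its roots are simple. Then the roots are locally convergent series in a fractional power of $\sigma$, with coefficients holomorphic in the remaining coordinates. There are finitely many negative powers, and none if the coefficients of the polynomial are holomorphic on $\sigma=0$ too.

\begin{lemma}\label{heat}
Let $f=\sum_rf_r(y,s)\sigma^r$ be a Puiseux series in $\sigma=z-\zeta(y,s)$, and let $h=h(y,s)$. Assume that $\zeta_y\ne0$ or $h\ne0$.

{\rm(a)} If $f_{yy}=hf_z$, then all exponents of $f$ are nonnegative integers.

{\rm(b)} If all exponents of $f_{yy}-hf_z$ exceed $-1$, then $f$ has no negative exponents.
\end{lemma}

\begin{proof}
Let $r$ be the least exponent of $f$ which is not a nonnegative integer. If $\zeta_y\ne0$, then $f_{yy}-hf_z$ contains the nonzero term $r(r-1)\zeta_y^2f_r\sigma^{r-2}$. If $\zeta_y=0$, it contains the nonzero term $-rhf_r\sigma^{r-1}$. Both statements follow.
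\end{proof}

{\bf Step 2 - Expanding at the Poles:}

Suppose that $u$ has a pole along an irreducible $\rho$ which is not $\partial_x$-invariant. Near a generic point, the hypersurface $\rho=0$ has an equation $\phi:=x+\psi(y,z,s)=0$. Write $u=U(\phi,y,z,s)$, and let a prime denote $\partial_\phi$. Then \eqref{eq} becomes
\begin{multline}
\psi_z(U'''+3U'^2)'+(U'''+2U'^2)_z+(3\psi_y^2-4\psi_t+2U_z)U''\\
+6\psi_yU'_y-4U'_t+3\psi_{yy}U'+3U_{yy}=0. \label{U}
\end{multline}
Let $\tau$ be the product of the distinct irreducible factors of the denominator of $u$ that are neither $\partial_x$-invariant nor $\partial_z$-invariant. If there are none, put $\tau=1$.

\begin{lemma}\label{structure}
Along each factor of $\tau$ we have $U=2/\phi+O(1)$. The function
\[
G=u_x-2(\ln\tau)_{xx}
\]
satisfies $G_z=0$.
\end{lemma}

\begin{proof}
Let $U=b\phi^{-p}+\cdots$ with $p\ge1$ and $b\ne0$. If $\psi_z\ne0$, the most singular terms of \eqref{U} are those of $\psi_z(U''''+6U'U'')$. They give $p=1$ and $b=2$.

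If $\psi_z=0$, we claim that $u_z=U_z$ has no pole. Suppose that $U_z=\tilde b\phi^{-r}+\cdots$ with $1\le r\le p$ and $\tilde b\neq0$. Then
\[
4U'U'_z+2U''U_z=2p(2r+p+1)b\tilde b\,\phi^{-p-r-2}+\cdots .
\]
Only $U'''_z$ can cancel this term, and only when $p=r=1$. In that case $\tilde b=b_z$ and $8b\tilde b-6\tilde b=0$. Hence $b=3/4$ and $\tilde b=0$, a contradiction.

It follows that $u_z-2(\ln\tau)_{xz}$ has poles only along $\partial_x$-invariant factors. By \eqref{indep}, it is a Laurent polynomial in $\eta_1,\dots,\eta_n$ over $K_0$.

Give $\Z^n$ the lexicographic order or its opposite, and expand in the corresponding iterated Laurent series over $K_0$. Suppose that the lowest term $f_1\eta^{\gamma'}$ of $u_z$ has $\gamma'<0$. The lowest term $f_0\eta^\gamma$ of $u$ then has $\gamma\le\gamma'$. The linear terms of \eqref{eq} contain no exponent below $\gamma$, so the coefficient of $\eta^{\gamma+\gamma'}$ gives
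\[
2k_\gamma k_{\gamma+2\gamma'}f_0f_1=0 .
\]
This contradicts \eqref{indep}. Thus $u_z$ has no negative exponent, and the same is clearly true of $(\tau_x/\tau)_z$. Since this holds for both orders, the above Laurent polynomial lies in $K_0$. Its $x$-derivative $G_z$ is zero.
\end{proof}

Along a factor of $\tau$, write $U=2\phi^{-1}+\sum_{j\ge0}a_j(y,z,s)\phi^j$. Then
\begin{align}
U'''+3U'^2={}&-12a_1\phi^{-2}-24a_2\phi^{-1}+(3a_1^2-30a_3)+(12a_1a_2-24a_4)\phi\notag\\
&+(12a_2^2+18a_1a_3)\phi^2+\cdots,\label{Q}\\
U'''+2U'^2={}&-4\phi^{-4}-8a_1\phi^{-2}-16a_2\phi^{-1}+(2a_1^2-18a_3)\notag\\
&+8(a_1a_2-a_4)\phi+\cdots.\notag
\end{align}
The coefficient of $\phi^{-3}$ in \eqref{U} gives $3\psi_y^2-4\psi_t+2a_{0,z}=-6\psi_za_1$. Those of $\phi^{-2}$ and $\phi^{-1}$ give
\begin{equation}
\psi_{yy}=4a_2\psi_z,\qquad a_{2,z}=0. \label{res4}
\end{equation}
When these relations are inserted in the coefficient of $\phi$, the functions $a_3$ and $a_4$ cancel, and we obtain
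\begin{equation}
a_{1,yy}+4a_2a_{1,z}=-16a_2^2\psi_z-4a_{2,y}\psi_y+\tfrac83a_{2,t}. \label{res6}
\end{equation}

{\bf Step 3 - Straightening One Pole Surface:}

Let $\rho$ be an irreducible factor of $\tau$. Since $\psi_y=\rho_y/\rho_x$ and $\psi_z=\rho_z/\rho_x$, the function $a_2$ is the restriction to $\rho=0$ of an element of $K$. It therefore vanishes identically on all local branches of $\rho=0$ or on none.

\begin{lemma}\label{one}
If $a_2=0$, then $\psi_y$ is a constant $\beta$, and $\rho$ is $Y_\beta$-invariant. If $a_2\ne0$, then $\psi_z$ is a constant $\alpha$, and $\rho$ is $Z_\alpha$-invariant.
\end{lemma}

\begin{proof}
We use Borel's theorem \cite{Borel}: if finitely many entire functions $g_j$ of one variable satisfy $\sum e^{g_j}=0$, then $g_i-g_j$ is constant for some $i\ne j$.

Write $\rho=\sum_jb_j(y,s)e^{\kappa_jx+\nu_jz}$, with $b_j\neq0$ and distinct pairs $(\kappa_j,\nu_j)$. Suppose that a local branch $\psi$ extends to an entire function of $z$ for almost all $(y,s)$. Substituting $x=-\psi$ and applying Borel's theorem, we see that $\psi_z$ is almost everywhere one of the finitely many numbers $(\nu_i-\nu_j)/(\kappa_i-\kappa_j)$. So $\psi_z$ is a constant $\alpha$, and $\rho$ is $Z_\alpha$-invariant by Lemma \ref{basic}(b).

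If $a_2=0$, then $\psi$ is linear in $y$, and this argument with $y$ and $z$ exchanged proves the first assertion. Now let $a_2\ne0$, and put $\mu=\psi_z$. It remains to prove that $\mu$ is entire in $z$ for almost all $(y,s)$. We do so in three parts.

\smallskip
(i) \emph{The function $\mu$ is bounded on $\rho=0$ near each point at which $\rho$ does not vanish identically in $x$.}

Near such a point, the zeros $x=-\psi_j$ are the roots of a Weierstrass polynomial with nonzero discriminant. Take a generic point on a component of the zero set of this discriminant. If the component is tangent to $\partial_z$, we can choose its equation $\sigma=0$ independent of $z$. Termwise differentiation of the Puiseux series then shows that the $\psi_{j,z}$ are bounded. Otherwise we take $\sigma=z-\zeta(y,s)$. By \eqref{res4}, $a_2$ is on each branch a nonzero function of $(y,s)$, and $\psi_j$ is holomorphic by Lemma \ref{heat}(a). By Riemann's extension theorems, the elementary symmetric functions of the $\psi_{j,z}$ are holomorphic across the whole discriminant set. This proves (i).

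\smallskip
(ii) \emph{The function $\mu$ is algebraic over $K_0$.}

Regard $\rho$ as a Laurent polynomial in $\eta_1,\dots,\eta_n$. It has at least two terms. After a monomial change of these variables, its terms have distinct degrees in $\eta_n$. Let $b_\pm(\eta_{n+1},\dots,\eta_N)$ be the coefficients of the two extreme terms. Where $b_+b_-$ does not vanish, the roots $\eta_n=\theta$ of $\rho$ stay locally in a compact subset of $\C\setminus\{0\}$, and (i) applies at each of them by \eqref{indep}. The elementary symmetric functions of the corresponding values of $\mu$ are rational and locally bounded there. Hence they belong to $K_0[\eta_1^{\pm1},\dots,\eta_{n-1}^{\pm1}]$. This suffices if $n=1$.

For $n>1$, let $\eta_1$ tend to $0$ or $\infty$, with the other variables generic. Each root has a Puiseux expansion $\theta=g\eta_1^r(1+o(1))$, where $r\in\mathbb{Q}$ and $g\neq0$ is algebraic over $K_1=K_0(\eta_2,\dots,\eta_{n-1})$. Implicit differentiation gives
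\[
\mu=\frac{m_n-\theta_z/\theta}{k_n-\theta_x/\theta}
=\frac{m_n-rm_1-g_z/g+o(1)}{k_n-rk_1-g_x/g+o(1)} .
\]
Suppose that $g_x/g=k_n-rk_1$. Then the norm of $g$ is an eigenfunction of $\partial_x$ in $K_1$, and its eigenvalue is a positive integer multiple of $k_n-rk_1$. This is impossible by Lemma \ref{basic}(c) and \eqref{indep}. So all values of $\mu$ stay bounded, and their symmetric functions do not involve $\eta_1$. The same holds for $\eta_2,\dots,\eta_{n-1}$, which proves (ii).

\smallskip
(iii) \emph{The function $\mu$ is entire in $z$ for almost all $(y,s)$.}

This is clear if $\mu_z=0$. Otherwise \eqref{res4} shows that $h=\mu_{yy}/\mu_z=4a_2$ satisfies $h\ne0$ and $h_z=0$. These properties persist under analytic continuation. By (ii), $\mu$ can be continued along every path in $(y,z,s)$-space that avoids a fixed hypersurface, and it has Puiseux expansions at the smooth points of this hypersurface. By Lemma \ref{heat}(a), all continuations are holomorphic at those smooth points where $\partial_z$ is transversal. The other points of the hypersurface lie on components tangent to $\partial_z$ or in a set of codimension two, so they project to a null set in $(y,s)$-space. On almost every $z$-line, therefore, $\mu$ has no singularity. It is entire there by the monodromy theorem.
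\end{proof}

{\bf Step 4 - Comparing Different Pole Surfaces:}

Two factors of $\tau$ might still be invariant under different fields. The next lemma restricts how they can meet.

\begin{lemma}\label{collision}
Let $\rho_1,\rho_2$ be distinct irreducible factors of $\tau$. Let $C$ be a local irreducible component of $\rho_1=\rho_2=0$ on which $\rho_{1,x}$ does not vanish. Then some reducing field is tangent to $C$.
\end{lemma}

\begin{proof}
Suppose not. Near a generic point, $C$ is a graph $x=x_*$ over a smooth hypersurface $\Sigma:\sigma(y,z,s)=0$. The function $\tau$ does not vanish identically on $\C\times\Sigma$, since it has no $\partial_x$-invariant factor. Its zeros near our point are thus distinct Puiseux series $x_j=-\psi_j$ in $\sigma$, $1\le j\le d$, all equal to $x_*$ on $\Sigma$, and $d\ge2$. Write
\[
u_x=S+H,\qquad S=-2\sum_{j=1}^d(x-x_j)^{-2},
\]
so that $H-G$ is holomorphic. The coefficients $a_1,a_2$ on the $j$th branch are
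\begin{equation}
a_1^{(j)}=H(x_j)-\sum_{i\ne j}\frac2{(x_j-x_i)^2},\qquad
2a_2^{(j)}=H_x(x_j)+\sum_{i\ne j}\frac4{(x_j-x_i)^3}. \label{locus}
\end{equation}
If $\partial_y$ is tangent to $\Sigma$ and some $\psi_{j,y}$ is a constant $\beta$, then $Y_\beta$ is tangent to $C$. This is excluded, and so is the same situation with $z$ and $Z_\alpha$.

We first show that, near a generic point of $C$,
\begin{equation}
\text{all }a_1^{(j)},a_2^{(j)}\text{ are bounded},\qquad H=(x-x_*)^{-p}g, \label{claim}
\end{equation}
where $g$ is holomorphic and $p\geq0$. If $p>0$, we will also have $g$ nonvanishing and $x_j\ne x_*$ off $\Sigma$.

\smallskip
\emph{Suppose that $\partial_z$ is not tangent to $\Sigma$.} Take $\sigma=z-\zeta(y,s)$ and $x_*=x_*(y,s)$. Since $G_z=0$, the only possible polar hypersurface of $G$ containing $C$ is $x=x_*$. This gives the form of $H$. Also $x_j\neq x_*$, because $\psi_{j,z}\ne0$. By \eqref{locus}, $a_1^{(j)}$ and $a_2^{(j)}$ are Puiseux series in $\sigma$. By \eqref{res4}, $a_2^{(j)}$ depends only on $(y,s)$, so it is bounded. If $\zeta_y=0$, then no $\psi_{j,y}$ is constant, and every $a_2^{(j)}$ is nonzero by Lemma \ref{one}. All exponents on the right of \eqref{res6} exceed $-1$. Thus Lemma \ref{heat}(b) applies with $h=-4a_2^{(j)}$, and $a_1^{(j)}$ is bounded.

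\smallskip
\emph{Suppose that $\partial_z$ is tangent to $\Sigma$.} Then no $\psi_{j,z}$ is constant. By Lemma \ref{one}, all $a_2^{(j)}$ vanish and all $\psi_{j,y}$ are constant. So $\partial_y$ is not tangent to $\Sigma$, and we take $\sigma=y-\zeta(s)$ and $x_*=x_*(z,s)$. Here $x_{*,z}\ne0$, since $Z_0$ is not tangent to $C$. By \eqref{res6}, $a_1^{(j)}$ is linear in $y$, hence bounded.

The only possible polar hypersurface of $G$ containing $C$ is now $\sigma=0$. Suppose that $G=b(x,s)\sigma^{-r}+\cdots$ with $r\ge1$ and $b\neq0$. Summing the second relation in \eqref{locus} gives $\sum_jH_x(x_j)=0$. Hence $b_x(x_*(z,s),s)=0$, and so $b_x=0$. On the other hand $b=B_x$, where $B$ is the coefficient of $\sigma^{-r}$ in $u-2(\ln\tau)_x$. For generic fixed $(z,s)$, $B$ is rational in $e^{k_1x},\dots,e^{k_nx}$. Lemma \ref{basic}(a) then gives $b=0$, a contradiction. Thus \eqref{claim} holds with $p=0$.

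\smallskip
We now derive a contradiction from \eqref{claim}. Fix all coordinates except $x$ and $\sigma$ at generic values, and translate $x$ so that $x_*=0$. Consider
\[
W=S_{xx}+3S^2+6HS=(u_{xxx}+3u_x^2)-(H_{xx}+3H^2).
\]
By \eqref{Q}, the sum of its principal parts at the $x_j$ is
\[
\Pi=-\sum_j\Bigl(12a_1^{(j)}(x-x_j)^{-2}+24a_2^{(j)}(x-x_j)^{-1}\Bigr).
\]
For small $\sigma\ne0$, the function $x^p(W-\Pi)$ is holomorphic on a fixed closed disc about $0$ and uniformly bounded on its boundary. The maximum principle gives, uniformly on the disc,
\begin{equation}
|W|\le\mathrm{const}\,\Bigl(|x|^{-p}+\sum_j|x-x_j|^{-2}\Bigr). \label{bound}
\end{equation}
Letting $\sigma\to0$, so that $S\to-2d/x^2$, we get
\[
12d(d-1)x^{-4}-12d\,g(x,0)\,x^{-p-2}=O\bigl(|x|^{-p}+|x|^{-2}\bigr).
\]
Since $d\ge2$, this forces $p=2$ and $g(0,0)=d-1$.

To exclude this last possibility, put $\delta=\min_j|x_j|$. Choose a sequence $\sigma\to0$ along which each $x_j/\delta$ converges in $\C\cup\{\infty\}$. Then $\delta^2S(\delta\chi)$ tends to a rational function $S_0(\chi)$, locally uniformly in $|\chi|<1$. The limit is holomorphic in this disc, and it is nonzero because it has a pole on $|\chi|=1$. By \eqref{bound}, $\delta^4W(\delta\chi)\to0$ for $0<|\chi|<1$. Hence
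\[
S_0''+3S_0^2+6(d-1)\chi^{-2}S_0=0 .
\]
If $S_0$ has order $r\ge0$ at the origin, the lowest term gives $r(r-1)+6(d-1)=0$. This is impossible for $d\geq2$.
\end{proof}

\begin{lemma}\label{common}
There is a reducing field under which all irreducible factors of $\tau$ are invariant.
\end{lemma}

\begin{proof}
Suppose first that two factors $\rho_1,\rho_2$ have no common reducing field. By Lemma \ref{one}, each $\rho_i$ is invariant under a reducing field $X_i$. Group the monomials of $\rho_2$ by their $X_1$-eigenvalues, as $\rho_2=\sum_\nu\rho^{(\nu)}$. There are at least two groups. Each is $X_2$-invariant, and so is not divisible by $\rho_1$, by Lemma \ref{basic}(c). We can therefore choose a point of $\rho_1=0$ at which none of $\rho^{(\nu)}$, $\rho_{1,x}$ and $X_2\rho_1$ vanishes.

The complex line through this point in the direction $X_1$ lies in $\rho_1=0$. The functions just listed are $X_1$-invariant, so they have no zeros on it. On this line $\rho_2$ is an exponential sum with at least two terms. By Hadamard's factorization theorem, it has an isolated zero.

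Let $C$ be a local component of $\rho_1=\rho_2=0$ through that zero. The field $X_1$ is not tangent to $C$, since otherwise all $X_1^j\rho_2$ would vanish on $C$. Neither is $X_2$, since $X_2\rho_1$ does not vanish there. By Lemma \ref{collision}, some reducing field $X$ is tangent to $C$. Translating a generic piece of $C$ along $X_i$ sweeps out an open piece of $\rho_i=0$, and $X$ is tangent to this piece. So both $\rho_i$ are $X$-invariant, a contradiction.

Thus any two factors share a reducing field. Each factor admits at most one $Y_\beta$ and at most one $Z_\alpha$, because it is not $\partial_x$-invariant. If some factor admits only one reducing field, that field is common to all. Otherwise each factor has a pair $(\alpha,\beta)$, and any two pairs agree in a coordinate. Either all $\alpha$ agree, or two pairs have different $\alpha$ and the same $\beta$. In the latter case every other pair differs in $\alpha$ from one of these two, and so it has that same $\beta$.
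\end{proof}

{\bf Step 5 - Reducing the Solution:}

\begin{proof}[Proof of Theorem \ref{main}]
We use Lemma \ref{basic}(a) repeatedly. If $\tau=1$, then $u_{xz}=0$ by Lemma \ref{structure}. Applying $\partial_x\partial_z$ to \eqref{eq} gives $u_{xxx}u_{zz}=0$, so $u_z=0$ or $u_x=0$. In the second case \eqref{eq} gives $u_{yy}=0$, and so $u_y=0$. The theorem holds with $\alpha=0$ or $\beta=0$.

Now let $\tau$ have an irreducible factor $\rho$. Take $X$ from Lemma \ref{common} and put $F=Xu$. Since $X(\ln\tau)_{xx}=0$, the function $F_x=XG$ is independent of $z$. Near a generic point of $\rho=0$ we have $X\phi=0$, and so
\[
F=\sum_{j\ge0}(Xa_j)\phi^j .
\]
Here $Xa_2=0$ by \eqref{res4}: for $X=Z_\alpha$ this is $a_{2,z}=0$, and for $X=Y_\beta$ we have $a_2=0$. Thus $F_{xx}$ vanishes on $\rho=0$. It is independent of $z$, whereas $\rho$ is not $\partial_z$-invariant. Lemma \ref{basic}(c) gives $F_{xx}=0$, and hence $F_x=0$.

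Applying $X$ to \eqref{eq} now leaves
\[
2u_{xx}F_z+3F_{yy}=0 .
\]
The $x$-derivative of this equation gives $u_{xxx}F_z=0$. Since $u_{xxx}$ has a pole along $\rho$, we get $F_z=0$. Then $F_{yy}=0$, and so $F_y=0$. Therefore $X^2u=XF=0$, and finally $Xu=0$.
\end{proof}

\section{$N$-wave solutions to the potential-YTSF equation}\label{sec3}

Let $k_i\ne0$ and $\xi_i+\xi_j\ne0$ for all $i,j$. The second condition says that no wave variable is a constant multiple of the reciprocal of another. By an \emph{$N$-wave solution} we mean a rational function $R$ such that
\begin{itemize}
\item $u=R(\eta_1,\dots,\eta_N)$ solves \eqref{eq} for all $c_i$, as the multiple exp-function method requires;
\item $R$ is regular at $\eta=0$, and $R_{\eta_i}(0)\ne0$ for all $i$, so that every wave is present.
\end{itemize}
No bound is put on the degree of $R$.

Substituting the Taylor series $R=\sum r_\gamma\eta^\gamma$ in \eqref{eq} gives
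\begin{equation}
P_\gamma r_\gamma=-2\sum_{\substack{\gamma'+\gamma''=\gamma\\ \gamma',\gamma''\ne0}}
k_{\gamma'}(k_{\gamma'}+2k_{\gamma''})m_{\gamma''}\,r_{\gamma'}r_{\gamma''}, \label{rec}
\end{equation}
where $P_\gamma=4k_\gamma\omega_\gamma+k_\gamma^3m_\gamma+3l_\gamma^2$. For $|\gamma|:=\sum\gamma_i=1$ this is the dispersion relation
\begin{equation}
\omega_i=-\frac14k_i^2m_i-\frac{3l_i^2}{4k_i},\qquad 1\le i\le N. \label{disp}
\end{equation}
Assume \eqref{disp}, put $\beta_i=l_i/k_i$, and consider Hirota's expression
\begin{equation}
u=2(\ln q)_x,\qquad q=\sum_{I\subseteq\{1,\dots,N\}}\ \prod_{\substack{i,j\in I\\ i<j}}a_{ij}\prod_{i\in I}\eta_i . \label{hirota}
\end{equation}
It is an $N$-wave solution in the following three cases, which restate known solutions of the reduced equations.

\medskip
{\bf Case 1 - Linearly superposed waves:}

Let $m_i=0$ for all $i$, and take $a_{ij}=1$. Then $u=\sum2k_i\eta_i/(1+\eta_i)$ is a sum of plane waves of the linear equation \eqref{KP} with $\alpha=0$.

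\medskip
{\bf Case 2 - Waves of KP type:}

Let $m_i=\alpha k_i$ for all $i$, with $\alpha\ne0$, and let $\alpha(k_i+k_j)^2\ne(\beta_i-\beta_j)^2$ for $i\neq j$. Take
\[
a_{ij}=\frac{\alpha(k_i-k_j)^2-(\beta_i-\beta_j)^2}{\alpha(k_i+k_j)^2-(\beta_i-\beta_j)^2}.
\]
In the variables $x+\alpha z$, $\sqrt\alpha\,y$ and $\alpha t$, the function $q$ is Satsuma's $N$-soliton solution \cite{Satsuma,Hirota} of $(D_x^4-4D_xD_t+3D_y^2)q\cdot q=0$. Dividing this bilinear equation by $q^2$ and differentiating in $x$ gives the potential KP equation for $u$.

\medskip
{\bf Case 3 - Waves of CBS type:}

Let $l_i=\beta k_i$ for all $i$, and let $k_i+k_j\ne0$ for $i\ne j$. Take
\[
a_{ij}=\frac{(k_i-k_j)^2}{(k_i+k_j)^2}.
\]
Here $\xi_i=k_i(x+\beta y+\frac34\beta^2t)+m_iz+\frac14k_i^2m_it$. Thus \eqref{hirota} is the $N$-soliton solution of \eqref{CBS} proved in \cite[Sections 2 and 3]{YTSF}, where the time variable is $-t/4$.

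\medskip
The two classes of \cite{MHZ} are those with $N=2,3$ and with $\alpha=1$ or $\beta=1$. Theorem \ref{main} shows that there is no fourth case.

\begin{theorem}\label{Nwave}
An $N$-wave solution with given phases $\xi_1,\dots,\xi_N$ exists if and only if \eqref{disp} holds and the wave numbers belong to Case 1, 2 or 3. If in addition
\begin{equation}
P_\gamma\ne0\quad\text{for all }\gamma\in\Z_{\ge0}^N\text{ with }|\gamma|\ge2, \label{nonres}
\end{equation}
then \eqref{hirota} is the only such solution, up to an additive constant and a rescaling of the $c_i$.
\end{theorem}

\begin{proof}
Only necessity and uniqueness remain. The conclusion of Theorem \ref{main} holds identically in $\eta$. Its linear terms give $m_i=\alpha k_i$ for all $i$, or $l_i=\beta k_i$ for all $i$.

Let $\eta^\gamma=\eta_i\eta_j$ with $i\ne j$. If $P_\gamma=0$, then \eqref{rec} forces
\[
B_{ij}:=4k_ik_j(m_i+m_j)+2k_i^2m_j+2k_j^2m_i=0 .
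\]
Suppose that $m_i=\alpha k_i$ for all $i$. If $\alpha=0$, we are in Case 1. Otherwise
\[
P_\gamma=3k_ik_j\bigl[\alpha(k_i+k_j)^2-(\beta_i-\beta_j)^2\bigr],\qquad B_{ij}=6\alpha k_ik_j(k_i+k_j).
\]
So $P_\gamma=0$ would give $k_i+k_j=0$ and $\beta_i=\beta_j$, hence $\xi_i+\xi_j=0$. We are therefore in Case 2.

Suppose that $l_i=\beta k_i$ for all $i$. If $k_i+k_j=0$, then $P_\gamma=0$ and $B_{ij}=-2k_i^2(m_i+m_j)$. This again gives $\xi_i+\xi_j=0$. So we are in Case 3.

Under \eqref{nonres}, the recursion \eqref{rec} determines $R$ from its constant and linear terms. This proves uniqueness.
\end{proof}

At $k_i=m_i=1$, $l_i=0$ we have $P_\gamma=|\gamma|^4-|\gamma|^2$. Hence no $P_\gamma$ with $|\gamma|\geq2$ vanishes identically under \eqref{disp}, and \eqref{nonres} holds for almost all real or complex wave numbers. The same is true within Case 2 and within Case 3.

For unrelated wave numbers, the recursion \eqref{rec} still defines a solution, but not a rational one.

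\begin{theorem}\label{series}
Let $k_i,m_i>0$, and assume \eqref{disp} and \eqref{nonres}. Then the series $u=\sum2k_i\eta_i+\cdots$ defined by \eqref{rec} converges for small $|\eta_1|,\dots,|\eta_N|$ and solves \eqref{eq} there. If neither $m_i/k_i$ nor $l_i/k_i$ is independent of $i$, it is not a rational function of $\eta$.
\end{theorem}

\begin{proof}
We have $P_\gamma=k_\gamma^3m_\gamma+O(|\gamma|^2)$. With \eqref{nonres}, this gives $|P_\gamma|\ge\varepsilon|\gamma|^4$ for some $\varepsilon>0$ and all $|\gamma|\ge2$. By \eqref{rec}, there is a constant $M$ such that $|r_\gamma|\le M\sum|r_{\gamma'}||r_{\gamma''}|$ for $|\gamma|\geq2$. The series is thus majorized by the solution of
\[
w=2\sum k_i\eta_i+Mw^2,\qquad w(0)=0,
\]
which converges for $8M\sum k_i|\eta_i|<1$. The last assertion follows from Theorem \ref{Nwave}.
\end{proof}

For each $(y,z,t)$, this region of convergence contains all sufficiently negative $x$.

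\section{Concluding remarks}

Every solution of the potential-YTSF equation that is rational in exponentials is constant along a fixed direction in the $(x,z)$-plane or the $(x,y)$-plane. The need for relations among the wave numbers therefore comes from the equation, and no larger rational ansatz can remove it. In particular, a solution in this class of the form $u=f(t,x,y+z)$, a form mentioned in \cite{MHZ}, depends only on $t$ and on one combination $x+\alpha(y+z)$.

Linear backgrounds give nothing new. Indeed, if $u$ solves \eqref{eq}, then so does
\[
u(x+\tfrac12ct,\,y,\,z+at,\,t)+ax+by+cz+dt
\]
for any constants $a,b,c,d$. So if a solution is a linear function plus a rational function of exponentials, the latter part is annihilated by a reducing field. On the other hand, the theorem does not extend to all meromorphic solutions. Taking $\psi=yz$ in \eqref{U}, one checks that
\[
u=2\tanh(x+yz)-2yz-\tfrac12z^3
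\]
is a solution (compare \cite{Yan}), and no reducing field annihilates it.

We have not listed all the resonant solutions of the reduced equations \eqref{KP} and \eqref{CBS}. We have also not treated solutions that depend rationally on $x,y,z,t$ as well as on exponentials, such as lump-kink solutions. Finally, it remains open whether the series of Theorem \ref{series} continue to smooth solutions on all of $\mathbb{R}^4$.

\end{document}
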